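# The extremal diameter of independent set reconfiguration is $n^{k-1-o(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D(n,k)$ be the maximum length of a shortest token jumping sequence between independent $k$-sets of an $n$-vertex graph. Bousquet, Durain, Pierron and Thomassé proved $n^{2\lfloor k/3\rfloor-o(1)}\le D(n,k)=o(n^{k-1})$ and conjectured $D(n,4)=n^{3-o(1)}$. We prove $D(n,k)=n^{k-1-o(1)}$ for every fixed $k$. We show that the exponent for token sliding is also $k-1$, and we extend both results to all $k=o(n)$. For $k=3$ we show that the problem is nearly equivalent to the Ruzsa–Szemerédi problem.

## 1. Introduction

Two independent $k$-sets of a graph $G$ differ by a *jump* if they share $k-1$ vertices. The jump is a *slide* if the two exchanged vertices are adjacent. Let $D(n,k)$ be the largest finite jumping distance between two independent $k$-sets of an $n$-vertex graph. Define $\mu_k(n)$ in the same way for sliding.

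Let $r_k(n)$ be the maximum number of copies of $K_k$ in an $n$-vertex graph in which each $K_{k-1}$ lies in at most one $K_k$. Estimating $r_3(n)$ is the Ruzsa–Szemerédi $(6,3)$-problem, and $r_3(n)=o(n^2)$ [13].

### Previous results

Bousquet, Durain, Pierron and Thomassé [3] proved $D(n,2)=n-2$ and $D(n,k)\le\binom n{k-1}$. For fixed $k\ge3$ they proved
$$n^{2\lfloor k/3\rfloor}e^{-O(\sqrt{\log n})}\le D(n,k)=o(n^{k-1}).$$
They conjectured $D(n,4)=n^{3-o(1)}$ and suggested the exponent $k-1$ in general. To our knowledge, no exponent above $2k/3$ was known for any $k$, and no superquadratic bound was known for $k=4$.

They also asked whether the case $k=3$ is equivalent to the $(6,3)$-problem up to a constant factor. Their construction uses progression-free sets and gives $D(n,3)\ge n^22^{-(c+o(1))\sqrt{\log_2n}}$. The sets of Elsholtz, Hunter, Proske and Sauermann [5] give $c\approx2.667$, and Elsholtz and Roth [6] recently improved those sets.

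For sliding, Briański, Felsner, Hodor and Micek [4] raised the question of the growth of $\mu_k(n)$. The lower bounds of [3] are stated for sliding as well. Nived and Francis [12] proved $\mu_2(n)\le4n$. For general $k$ they record only the trivial upper bound $O(n^k)$.

### New results

**Theorem 1.** For every $k\ge3$ there is $C$ such that, for all large $n$,
$$D(n,k),\ \mu_k(n)\ \ge\ n^{k-1}e^{-C\sqrt{\log n}}.$$
In particular, $D(n,k)=n^{k-1-o(1)}$.

The next theorem ties the remaining subpolynomial factor to the functions $r_k$.

**Theorem 2.** Fix $k\ge3$.

(a) For all $n\ge k$, we have $D(n,k)\le3\binom n{k-3}r_3(n)$.

(b) Let $f\ge2$ be nondecreasing, with $r_k(n)\ge n^{k-1}/f(n)$ for all large $n$. Put $\varphi=f(n)$ if $k=3$, and $\varphi=f(n)\log n$ if $k\ge4$. Then, for some $C=C(k)$ and all large $n$,
$$D(n,k),\ \mu_k(n)\ \ge\ \frac{n^{k-1}}{\varphi\, e^{C\sqrt{\log\varphi}}}.$$

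By (a), a bound $D(n,k)\ge n^{k-1}e^{-o(\sqrt{\log n})}$ for any one $k\ge 3$ would beat all Behrend-type bounds for the $(6,3)$-problem. Combined with Fox's bound $r_3(n)\le n^2e^{-\Omega(\log^*n)}$ [7], part (a) also gives $D(n,k)\le n^{k-1}e^{-\Omega(\log^*n)}$.

**Corollary 3.**

(a) Let $f_D(n)=\max_{4\le m\le n}m^2/D(m,3)$ and $f_{RS}(n)=\max_{4\le m\le n}m^2/r_3(m)$. Then $f_D(n)=f_{RS}(n)^{1+o(1)}$.

(b) We have $D(n,3)\ge n^22^{-(c+o(1))\sqrt{\log_2n}}$ with $c=2\sqrt{2\log_2(4/3)}\approx1.822$.

Part (a) is weaker than the constant-factor equivalence asked about in [3], which remains open.

**Theorem 4.** For all $n\ge k\ge2$, we have $\mu_k(n)\le14kn\binom n{k-2}$. Hence $\mu_k(n)=n^{k-1-o(1)}$ for fixed $k$.

**Theorem 5.** For every $\varepsilon\in(0,1)$ there is $q$ such that, whenever $k\ge2$ and $n\ge qk$,
$$(n/k)^{(1-\varepsilon)(k-1)}\ \le\ D(n,k),\ \mu_k(n)\ \le\ (n/k)^{(1+\varepsilon)(k-1)}.$$

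### Method

The only external input to Theorem 1 is the following result, whose relevance was pointed out in [3].

**Theorem GJ** (Gowers and Janzer [9]). For fixed $k$, we have $r_k(n)\ge n^{k-1}e^{-O(\sqrt{\log n})}$.

In the complement graph, this gives many independent sets from which no move is possible. The gluing lemma of [3] connects such sets, but it spends new vertices on every connection. We use a gadget with $O(n)$ vertices that makes many connections at once and creates no unintended ones. We then show that $n^{o(1)}$ gadgets suffice to create a distance of $n^{k-1-o(1)}$.

## 2. Systems and links

A *$k$-system* is a $k$-partite graph $H$ with specified parts $X_1,\dots,X_k$. A *state* is a tuple in $X_1\times\dots\times X_k$ that forms a clique. The graph $\mathcal S(H)$ has the states as vertices, and two states are adjacent if they differ in exactly one coordinate. *Homomorphisms* between systems are required to preserve edges and the index of each part. Adding isolated vertices to $H$ does not change $\mathcal S(H)$.

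For $n\ge k\ge2$, let $P(n,k)$ be the largest finite distance in $\mathcal S(H)$ over all $k$-systems $H$ with at most $n$ vertices. In the complement of $H$ each $X_i$ is a clique. So the independent $k$-sets of the complement are exactly the states, and every jump is a slide. Hence
$$D(n,k)\ge P(n,k)\qquad\text{and}\qquad\mu_k(n)\ge P(n,k).$$
We prove all lower bounds for $P$. Taking $H$ to be a path gives $P(n,2)\ge n-2$.

Call $H$ *rigid* if $\mathcal S(H)$ has no edges. Colour a graph attaining $r_k(n)$ randomly with $k$ colours and delete the monochromatic edges. This shows that
$$\text{some rigid $k$-system on $n$ vertices has at least } k^{-k}r_k(n)\text{ states.}\tag{1}$$

From here to the end of Section 4, $k\ge3$ is fixed.

**Definition.** A *link* in $H$ is a tuple $\lambda=(B,\psi_0,\psi_1,Y_0,Y_1)$, where $B$ is a $(k-1)$-system, $\psi_0,\psi_1:B\to H$ are homomorphisms, and $Y_0,Y_1\subseteq X_k$. The link *joins* a state $x$ of $H$ to a state $y$ of $H$ if there is a state $b$ of $B$ with
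$$x=(\psi_0(b),x_k),\qquad y=(\psi_1(b),y_k),\qquad x_k\in Y_0,\qquad y_k\in Y_1.$$

Given $H$ and a family of links, we build a $k$-system $H^*$. Start with $H$, whose vertices and states we call *old*. For each link $\lambda$, add its own new vertices:

- for each $u\in V(B)$, three vertices $u^0,u^*,u^1$, in the part with the same index as $u$;
- for each $\epsilon\in\{0,1\}$ and $v\in Y_\epsilon$, a vertex $v^\epsilon$ in part $k$.

A vertex with superscript $\epsilon\in\{0,1\}$ has *type* $\epsilon$. The vertices $u^*$ are *middle* vertices.

Let $W_{\lambda,\epsilon}$ consist of the old vertices, the middle vertices of $\lambda$, and the type-$\epsilon$ vertices of $\lambda$. Define $\pi_{\lambda,\epsilon}:W_{\lambda,\epsilon}\to V(H)$ to fix the old vertices and to send
$$u^\epsilon,u^*\mapsto\psi_\epsilon(u)\quad(u\in V(B)),\qquad v^\epsilon\mapsto v\quad(v\in Y_\epsilon).$$

The new edges for $\lambda$ are exactly the following:

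- $u^*v^*$, for each $uv\in E(B)$;
- $aa'$, whenever $a$ is a type-$\epsilon$ vertex of $\lambda$, $a'\in W_{\lambda,\epsilon}$, and $\pi_{\lambda,\epsilon}(a)\pi_{\lambda,\epsilon}(a')\in E(H)$.

Thus $\pi_{\lambda,\epsilon}$ is a homomorphism from $H^*[W_{\lambda,\epsilon}]$ to $H$. There are no edges between old and middle vertices, between the two types, or between new vertices of different links.

If a state contains a middle vertex, its last coordinate is a typed vertex. So every state $z$ that is not old contains a typed vertex, and therefore lies in exactly one set $W_{\lambda,\epsilon}$. We call $\epsilon$ the *type* of $z$ and put $\pi(z)=\pi_{\lambda,\epsilon}(z)$. For old $z$ put $\pi(z)=z$. In both cases $\pi(z)$ is a state of $H$.

A *switch* is an edge of $\mathcal S(H^*)$ whose two states both contain a middle vertex and have different types.

**Lemma 6.**

(a) If $zz'$ is an edge of $\mathcal S(H^*)$ that is not a switch, then $\pi(z)$ and $\pi(z')$ are equal or adjacent in $\mathcal S(H)$.

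(b) If $zz'$ is a switch and $z$ has type $0$, then some link joins $\pi(z)$ to $\pi(z')$.

(c) If a link joins $x$ to $y$, then $x$ and $y$ are connected in $\mathcal S(H^*)$.

*Proof.* (a) The image of an old or typed vertex does not depend on the state containing it. The image of a middle vertex depends only on the type of that state. Since $zz'$ is not a switch, each of the $k-1$ common vertices has the same image in $\pi(z)$ and in $\pi(z')$.

(b) The last coordinates of $z$ and $z'$ have types $0$ and $1$. So the first $k-1$ coordinates are common to both states. None of them is typed, because each is adjacent to vertices of both types. None is old, because one of them is a middle vertex. They therefore form the middle copy $b^*$ of a state $b$ of $B$, for a single link. This $b$ witnesses that the link joins $\pi(z)$ to $\pi(z')$.

(c) Let $b$ be a witness. Follow the route
$$x\ \to\ (b^0,x_k^0)\ \to\ (b^*,x_k^0)\ \to\ (b^*,y_k^1)\ \to\ (b^1,y_k^1)\ \to\ y,\tag{2}$$
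changing one coordinate at a time within each arrow. Every intermediate tuple is a clique, by the definition of the new edges. ∎

## 3. Clocks

**Definition.** An *$(n,m)$-clock of length $T\ge1$* consists of:

- a rigid $k$-system $H$ with at most $n$ vertices;
- at most $m$ links in $H$, each with $|V(B)|\le n$;
- a function $h$ from the states of $H$ to $\mathbb Z_{2T}$.

These must satisfy two conditions.

1. Whenever a link joins $x$ to $y$, we have $h(y)=h(x)+1$.
2. There are states $s_0,\dots,s_T$, each joined to the next by some link.

Each link of such a clock contributes at most $5n$ new vertices to $H^*$.

**Lemma 7.** If an $(n,m)$-clock of length $T$ exists, then for every $L\ge k$,
$$P\big(n(L+5m),k\big)\ge T\,\big(P(L,k)+1\big).$$

*Proof.* Let $F$ be a $k$-system with at most $L$ vertices and with states $\alpha,\beta$ at distance $\ell=P(L,k)$. Let $K$ be the $k$-system whose $i$th part is the product of the $i$th parts of $H$ and $F$. Two vertices of $K$ are adjacent when they are adjacent in both coordinates.

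The states of $K$ are the pairs $(x,a)$, where $x$ is a state of $H$ and $a$ is a state of $F$. Since $H$ is rigid, $(x,a)$ and $(x',a')$ are adjacent exactly when $x=x'$ and $a$ is adjacent to $a'$.

Lift each link to $K$ as follows. Keep $B$. Send a vertex $u$ in part $i$ to $(\psi_0(u),\beta_i)$ under the first map and to $(\psi_1(u),\alpha_i)$ under the second. Use the sets $Y_0\times\{\beta_k\}$ and $Y_1\times\{\alpha_k\}$. The lifted links join $(x,\beta)$ to $(y,\alpha)$ whenever $x$ was joined to $y$, and they join no other pairs. The resulting system $K^*$ has at most $nL+5mn$ vertices.

By Lemma 6(c), the states $(s_0,\alpha)$ and $(s_T,\alpha)$ are connected in $\mathcal S(K^*)$. Define
$$\Phi(x,a)=(\ell+1)h(x)+\min\{\ell,\operatorname{dist}(\alpha,a)\}\pmod{2T(\ell+1)}.$$
By Lemma 6(a) and (b), $\Phi\circ\pi$ changes by $0$ or $\pm1$ along every edge of $\mathcal S(K^*)$. Its values at $(s_0,\alpha)$ and $(s_T,\alpha)$ differ by $T(\ell+1)$, which is half the modulus. So these two states are at distance at least $T(\ell+1)$. ∎

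We next show that every rigid system with many states carries a long clock with few links.

**Lemma 8.** There is $C=C(k)$ such that the following holds for all large $n$ and all $2\le g\le n^{1/3}$. Suppose that a rigid $k$-system $H$ on $n$ vertices has at least $n^{k-1}/g$ states.

(a) There is a $(Cn,\,Cg\log n)$-clock of length at least $n^{k-1}/(Cg\log n)$.

(b) If $k=3$, there is a $(Cn,\,g^C)$-clock of length at least $n^2/(Cg)$.

*Proof.* Call a tuple in $X_1\times\dots\times X_{k-1}$ *good* if it extends to a state. By rigidity the extension is unique, so there are at least $n^{k-1}/g$ good tuples. All links in this proof have $Y_0=Y_1=X_k$.

**(a)** Let $p_1=2,p_2,\dots,p_{k-1}$ be the first $k-1$ primes. Let $n_i$ be the least power of $p_i$ that is at least $n$. For each $i<k$, add isolated vertices so that $|X_i|=n_i$. Put
$$Q=\prod_{i<k}n_i,\qquad \rho=\frac1{g\,p_1\cdots p_{k-1}}.$$
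At least $\rho Q$ of the $Q$ tuples are good.

Let $w$ be the least power of $2$ with $w\ge2\rho^{-1}\log(2Q)$. Then $w=O(g\log n)$. Since $g\le n^{1/3}$, we have $kw/n\le\rho/2$ for large $n$. In particular $2w\le n$, so $2w$ divides $n_1$. Put $T=Q/(2w)$ and split $\mathbb Z_Q$ into the *windows*
$$J_j=\{jw,\dots,jw+w-1\},\qquad j\in\mathbb Z_{2T}.$$

For $i<k$, identify $X_i$ with $\mathbb Z_{n_i}$ by independent uniformly random bijections. By the Chinese remainder theorem, this identifies the tuples with $\mathbb Z_Q$. We claim that, with positive probability, every window contains a good tuple.

Fix a window and reveal its $w$ tuples in order. The elements of the window have distinct residues modulo each $n_i$. So each new tuple is uniformly distributed among the tuples that avoid all previously revealed vertices. The number of tuples excluded in this way is at most
$$\sum_{i<k}\frac{wQ}{n_i}\le\frac{\rho Q}2.$$
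Thus each new tuple is good with conditional probability at least $\rho/2$. The window has no good tuple with probability at most $e^{-\rho w/2}\le1/(2Q)$. A union bound over the windows proves the claim. Fix bijections for which it holds.

For a state $x$, let $\tau(x)\in\mathbb Z_Q$ correspond to $(x_1,\dots,x_{k-1})$. Let $h(x)$ be the index of the window containing $\tau(x)$.

For each $t\in\{1,\dots,2w-1\}$ we define a link. The first part of its system $B_t$ is
$$\{u\in\mathbb Z_{n_1}:\ w\le(u\bmod w)+t<2w\},$$
and its other parts are $\mathbb Z_{n_2},\dots,\mathbb Z_{n_{k-1}}$. Vertices $u,v$ are adjacent in $B_t$ if both $\{u,v\}$ and $\{u+t,v+t\}$ are edges of $H$, where addition is performed within each part. The two homomorphisms are $\psi_0(u)=u$ and $\psi_1(u)=u+t$.

Since $w$ divides $n_1$, we have $x_1\equiv\tau(x)\pmod w$. So this link joins $x$ to $y$ exactly when
$$\tau(y)=\tau(x)+t\qquad\text{and}\qquad w\le(\tau(x)\bmod w)+t<2w.$$
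Hence some link joins $x$ to $y$ if and only if $h(y)=h(x)+1$. Every window contains a good tuple, so both clock conditions hold. There are $O(n)$ vertices and fewer than $2w$ links, and $T\ge n^{k-1}/(2w)$.

**(b)** We find a long path inside a dense subset of an expander, in the spirit of Alon and Chung [1]. The depth-first search argument is that of Ben-Eliezer, Krivelevich and Sudakov [2].

Let $\nu\le4n$ be the least perfect square that is at least $n$. Pad $X_1$ and $X_2$ to size $\nu$. The Margulis–Gabber–Galil construction [11, Theorem 8.2] gives eight permutations of a $\nu$-set with the following property. Their average permutation matrix $M$ is symmetric and has norm at most $\theta=5\sqrt2/8<1$ on vectors of sum zero.

Let $s$ be least with $\theta^s\le1/(64g)$. The matrix $M'=M^s\otimes M^s$ has norm at most $\theta^s$ on vectors of sum zero. It is the average of a list of $64^s\le g^{C}$ permutations of $X_1\times X_2$, each of the form $(u,v)\mapsto(\sigma_1u,\sigma_2v)$.

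Suppose that $A,A'\subseteq X_1\times X_2$ have the same size $a>n^2/(4g)$. Then $a>\theta^s\nu^2$, and so
$$\langle\mathbf 1_{A'},M'\mathbf 1_A\rangle\ge a^2/\nu^2-\theta^sa>0.$$
Thus some listed permutation sends an element of $A$ into $A'$.

Form a digraph on the good pairs, with an arc $e\to e'$ if a listed permutation sends $e$ to $e'$. Run depth-first search on the whole digraph. Each step moves one vertex from the unvisited set to the stack, or from the stack to the finished set. So at some moment the finished and unvisited sets have equal size. No arc goes from the finished set to the unvisited set, so this size is at most $n^2/(4g)$. At that moment the stack is a directed path $e_0,\dots,e_T$ with at least $n^2/(2g)$ vertices.

For each listed permutation $(\sigma_1,\sigma_2)$ we define a link. Its system $B$ has parts $X_1,X_2$. Its edges are those $e_j$ with $j<T$ that the permutation sends to $e_{j+1}$. Let $\psi_0$ be the identity, and let $\psi_1$ act as $\sigma_i$ on $X_i$. Both maps are homomorphisms, because good pairs are edges of $H$.

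Let $s_j$ be the unique state extending $e_j$. The links join $s_j$ to $s_{j+1}$ for each $j<T$, and join no other pairs. Put $h(s_j)=j$, and put $h=0$ on all other states. This is the required clock. ∎

## 4. Proofs of Theorems 1 and 2 and Corollary 3

**Proof of Theorems 1 and 2(b).** By Theorem GJ, some function $f_0(n)=e^{C_0\sqrt{\log n}}$ satisfies the hypothesis of Theorem 2(b). Replacing $f$ by $\min(f,f_0)$ only strengthens the conclusion, so assume $f\le f_0$.

Let $N$ be large. Put $\varphi=f(N)$ if $k=3$, and $\varphi=f(N)\log N$ otherwise. For $\sqrt N\le n\le N$, apply (1) and Lemma 8 with $g=k^kf(N)\le n^{1/3}$. Since $\varphi\ge2$, there is an integer $C_1=C_1(k)\ge k$ such that, with $L=\lceil\varphi^{C_1}\rceil$,
$$\text{there is a }(C_1n,L)\text{-clock of length at least }\frac{n^{k-1}}{C_1\varphi}.\tag{3}$$

We have $k\le L=N^{o(1)}$, so we may take $n=\lfloor N/(6C_1L)\rfloor$. Lemma 7 then gives, for some $c_k>0$,
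$$P(N,k)\ \ge\ c_k\,\frac{N^{k-1}}{\varphi}\cdot\frac{P(L,k)+1}{L^{k-1}}.\tag{4}$$

First take $f=f_0$ and use only $P(L,k)\ge0$. Both $\varphi$ and $L$ are $e^{O(\sqrt{\log N})}$, so
$$P(N,k)\ge N^{k-1}e^{-O(\sqrt{\log N})}.\tag{5}$$
This proves Theorem 1.

By (5), there is $C_2$ such that $P(L,k)+1\ge L^{k-1}e^{-C_2\sqrt{\log L}}$ for all $L\ge k$. Now substitute this into (4) for general $f$. Since $\log L=O(\log\varphi)$, Theorem 2(b) follows. ∎

**Proof of Theorem 2(a).** This refines the upper bound argument of [3]. Let $I_0,\dots,I_d$ be a shortest jumping sequence, and let $\mathcal F=\{I_0,I_3,I_6,\dots\}$. Then $|\mathcal F|\ge d/3$, and distinct members of $\mathcal F$ are at distance at least $3$.

Fix a $(k-3)$-set $R$. Let $F_R$ be the graph formed by the union of the triangles on $I\setminus R$, over all $I\in\mathcal F$ containing $R$.

Let $\Delta$ be any triangle of $F_R$. Then $R\cup\Delta$ is an independent $k$-set. Every member of $\mathcal F$ containing $R$ and an edge of $\Delta$ is within distance $1$ of this set. So there is exactly one such member. It contains all three edges of $\Delta$, and hence equals $R\cup\Delta$.

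It follows that no two triangles of $F_R$ share an edge. Therefore at most $r_3(n)$ members of $\mathcal F$ contain $R$. Summing over $R$ gives $|\mathcal F|\le\binom n{k-3}r_3(n)$. ∎

**Proof of Corollary 3.** (a) Theorem 2, with $f=f_{RS}$, gives
$$f_{RS}/3\le f_D\le f_{RS}\,e^{O(\sqrt{\log f_{RS}})}.$$
The claim follows because $f_{RS}(n)\to\infty$ by [13].

(b) A *corner* is a triple $(x,y),(x+t,y),(x,y+t)$ with $t\ne0$. For $N_d=\lfloor(2/\sqrt3)^d\rfloor^d$, Green [10] constructs corner-free subsets of $[N_d]^2$ of density at least $2^{-(c+o(1))\sqrt{\log_2N_d}}$, with $c$ as stated.

Given $m$, take the least $N_d\ge m$. Then $\log N_d=(1+o(1))\log m$. Cover $[N_d]^2$ by at most $4(N_d/m)^2$ squares of side $m$. By averaging, there is a corner-free set $A\subseteq[m]^2$ of density at least $2^{-(c+o(1))\sqrt{\log_2m}}$.

We now use the standard reduction. Take as vertices the horizontal, vertical and antidiagonal lines meeting $[m]^2$. Two lines are adjacent if they cross at a point of $A$. Since $A$ is corner-free, the triangles are exactly the triples of lines through a point of $A$. Hence $r_3(4m)\ge|A|$. Apply Theorem 2(b) with $f(n)=2^{(c+\varepsilon)\sqrt{\log_2n}}$, for each $\varepsilon>0$. ∎

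## 5. The upper bound for sliding

The proof of $D(n,k)\le\binom n{k-1}$ uses the fact that all independent $k$-sets containing a given $(k-1)$-set are one jump apart. This fails for slides, so a different argument is needed.

Let $\mathcal T(G)$ be the graph of independent pairs of $G$ under sliding. A *module* is a vertex set $M$ such that each vertex outside $M$ is adjacent to all of $M$ or to none of it. We use two known results.

- **Nived and Francis [12, Theorem 1].** Every component of $\mathcal T(G)$ has diameter at most $4|V(G)|$.
- **Gallai [8].** Suppose that $|V(G)|\ge2$ and that $G$ and $\overline G$ are both connected. Then the maximal proper modules partition $V(G)$, and the independent pairs meeting two different parts form a single component of $\mathcal T(G)$.

In Gallai's terminology, the components of $\mathcal T(G)$ are the edge classes of $\overline G$.

Call a component of $\mathcal T(G)$ *tangled* if it contains $\{a,d\}$ for some induced path $abcd$ of $G$. Let $\Sigma(G)$ be the sum of $\operatorname{diam}(\mathcal C)+1$ over all tangled components $\mathcal C$.

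**Lemma 9.** If $G$ has $n\ge1$ vertices, then $\Sigma(G)\le13(n-1)$.

*Proof.* We use induction on $n$, the case $n=1$ being trivial.

If both tokens lie in a module $M$, neither can slide out of it. Also, an induced four-vertex path with two vertices in $M$ lies entirely in $M$, since that path has no nontrivial module. So a tangled component containing a pair inside $M$ is a tangled component of $\mathcal T(G[M])$.

Suppose that $G$ or $\overline G$ is disconnected, with components $M_1,\dots,M_t$. These are modules. Every induced four-vertex path lies in one of them, because the path and its complement are both connected. Thus $\Sigma(G)=\sum_i\Sigma(G[M_i])$, and induction applies.

Otherwise, let $M_1,\dots,M_t$ be Gallai's partition. Let $\mathcal C$ be the component formed by the pairs meeting two parts. By induction, the other components contribute at most $13(n-t)$ to $\Sigma(G)$. So we may assume that $\mathcal C$ is tangled. Then some induced path $abcd$ meets four different parts, and $t\ge4$.

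Choose a set $U$ of representatives, one from each part, that contains $a,b,c,d$. Replacing vertices by their representatives maps each edge of $\mathcal C$ to an edge or a single vertex of $\mathcal T(G[U])$. Hence $\mathcal T(G[U])$ is connected, and so has diameter at most $4t$.

Let $I\in\mathcal C$. In $\mathcal T(G[U])$, walk from the image of $I$ to $\{a,c\}$ in at most $4t$ steps, then to $\{a,d\}$, and then to $\{b,d\}$. Since the parts are modules, these moves can be copied in $G$ starting from $I$, always sliding onto a representative. The copied walk ends at $\{b,d\}$. Thus every $I\in\mathcal C$ is within distance $4t+2$ of $\{b,d\}$, and
$$\operatorname{diam}(\mathcal C)+1\le8t+5\le13(t-1).$$
This completes the induction. ∎

**Proof of Theorem 4.** Let $G$ have $n$ vertices, and write $N_G[R]$ for the closed neighbourhood of $R$. Call an independent $k$-set *tangled* if it has the form $R\cup e$, where $|R|=k-2$ and $e$ lies in a tangled component $\mathcal C$ of $\mathcal T(G-N_G[R])$.

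For fixed $R$ and $\mathcal C$, these sets are pairwise within sliding distance $\operatorname{diam}(\mathcal C)$. So a shortest sliding sequence contains at most $\operatorname{diam}(\mathcal C)+1$ of them. By Lemma 9, it contains at most $13n\binom n{k-2}$ tangled sets in total. It therefore suffices to prove the following claim.

*Claim.* If $I$ and $J$ are at finite sliding distance $\ell$, then some shortest sequence from $I$ to $J$ contains at least $(\ell-n)/k$ tangled sets.

We use induction on $\ell$. Take a shortest sequence and label the tokens $1,\dots,k$. Consider the longest initial segment in which the vertex sets $V_1,\dots,V_k$ visited by the tokens are pairwise disjoint and have no edges between them. Within this segment, the moves of different tokens can be interleaved in any order.

If the segment is the whole sequence, then by minimality no token visits a vertex twice. So $\ell\le n$, and the claim holds.

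Otherwise, say that the next move slides token $1$ from $a$ to $b$. Since $a\in V_1$, we have $b\notin V_j$ for all $j\ne1$. Call a token $j\ne1$ *blocking* if $b$ has a neighbour in $V_j$. By maximality of the segment, some token is blocking.

For a blocking token $j$, let $c_j$ be the last neighbour of $b$ on its walk in the segment, and let $d_j$ be the next vertex of that walk. This vertex exists because the slide to $b$ is legal. For a nonblocking token $j\ne1$, let $d_j$ be its initial vertex. In both cases the rest of the walk, from $d_j$ onwards, avoids $N_G[b]$. We can therefore reorder the segment and the slide to $b$ into three stages.

1. Move token $1$ to $a$ and each blocking token $j$ to $d_j$. Do this one token after another, performing a longest of these walks last. Let $s\ge0$ be its length.
2. Slide token $1$ from $a$ to $b$.
3. Perform the remaining moves of the segment.

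The result is still a shortest sequence from $I$ to $J$.

Choose a blocking token $j$ such that the last walk in stage 1 belongs to token $1$ or token $j$. Put $R=\{d_i:i\ne1,j\}$. The graph $G-N_G[R]$ contains $V_1\cup V_j\cup\{b\}$, and $a\,b\,c_j\,d_j$ is an induced path in it. So $\{a,d_j\}$ lies in a tangled component of $\mathcal T(G-N_G[R])$. The last walk of stage 1 takes place within that component, with the other $k-2$ tokens resting on $R$. Hence the last $s+1$ sets of stage 1 are tangled.

Stages 1 and 2 use at most $ks+1\le k(s+1)$ moves. Applying the induction hypothesis to the set reached after stage 2 and to $J$ proves the claim. ∎

## 6. A growing number of tokens

We combine clocks using the "toll booth" idea of [3].

**Lemma 10.** Let $k\ge3$, and suppose that an $(n,m)$-clock of length $T$ exists on a $k$-system $H$. Then for all $L\ge k'\ge2$,
$$P\big(n(1+5m)+L,\ k+k'\big)\ge T\cdot P(L,k').$$

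*Proof.* Let $F$ be a $k'$-system with at most $L$ vertices and with states $\alpha,\beta$ at distance $P(L,k')$. Let $Z_\epsilon$ be the set of type-$\epsilon$ vertices in the first $k-1$ parts of $H^*$.

Take the disjoint union of $H^*$ and $F$, with $k+k'$ parts. Add all edges from $Z_0$ to the vertices of $\alpha$, and from $Z_1$ to the vertices of $\beta$. Make every other vertex of $H^*$ adjacent to all of $F$. The states of this system are the pairs $(z,a)$ of states of $H^*$ and $F$ such that $a=\alpha$ if $z$ meets $Z_0$, and $a=\beta$ if $z$ meets $Z_1$.

The states $(s_0,\alpha)$ and $(s_T,\alpha)$ are connected. Indeed, follow the routes (2), moving $a$ from $\alpha$ to $\beta$ just before each switch and back to $\alpha$ at the end of each route.

Now consider any walk between these two states. A *visit* is a maximal time interval during which $z$ contains a middle vertex. All switches occur within visits, and within a visit the type of $z$ changes only at switches. By Lemma 6 and rigidity, $h(\pi(z))$ changes only at switches, and there it changes by the same amount as the type.

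The total change of $h(\pi(z))$ is $T$ modulo $2T$. So at least $T$ visits begin and end with different types.

At the first and last moments of a visit, $z$ has exactly one middle vertex and no old vertex. Since $k\ge3$, it then meets $Z_\epsilon$, where $\epsilon$ is its type. Hence, during each of these $T$ visits, $a$ travels between $\alpha$ and $\beta$. Each such trip takes at least $P(L,k')$ steps. ∎

**Proof of Theorem 5.** By Theorem 4 and the bound $D(n,k)\le\binom n{k-1}$, both quantities are at most
$$14k^2\,\frac{n^{k-1}}{(k-1)!}\le(Cn/k)^{k-1}$$
for an absolute constant $C$. This gives the upper bound when $q$ is large.

For the lower bound, apply Lemma 10 to the clock (3), with $f=f_0$ and $n$ chosen as in Section 4. For each fixed $j\ge3$, all $N$ large in terms of $j$, and all $L\ge k'\ge2$, this gives
$$P(N+L,\ j+k')\ge N^{j-1}e^{-O_j(\sqrt{\log N})}\,P(L,k').\tag{6}$$

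Fix an integer $b\ge\max(3,2/\varepsilon)$. The finitely many cases $k<b$ follow from (5) and $P(n,2)\ge n-2$.

For $k\ge b$, write $k=k_1+\dots+k_t$ with $b\le k_i<2b$, and put $N=\lfloor n/k\rfloor$. Use (5) once and (6) $t-1$ times. Since $t\le k/b$, there is a constant $C_b$ depending only on $b$ such that
$$P(n,k)\ge P(tN,k)\ge N^{k-t}e^{-tC_b\sqrt{\log N}}\ge\Big(N^{1-1/b}e^{-C_b\sqrt{\log N}}\Big)^k.$$
When $q$ is large, the right side is at least $(n/k)^{(1-\varepsilon)k}$. ∎
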